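\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\rot}{{\tt rot}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Legendrian helix and cable links: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Geiges proved that Legendrian cable links in the $1$--jet space
of the circle are determined by their link type and classical invariants,
apart from the helix links distinguished by Traynor. We give a short proof
of this theorem. It has two cases, makes no detour through $S^3$, and uses
no earlier classification of Legendrian knots or links.
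\end{abstract}

\maketitle

\section{Introduction}
Convex surface theory has led to the Legendrian classification of a number
of knot and link types in $S^3$, among them torus knots~\cite{etho01},
links formed by an unknot and one of its cables~\cite{dige07}, and torus
links~\cite{det24}. Ding and Geiges~\cite{dige10} obtained the
corresponding result for cable links in a solid torus. The aim of this
note is to simplify its proof.

We work in
\[ J^1(S^1)=\{ (x,y,z)\co x\in\R/2\pi\Z,\ y,z\in\R\} \]
with the tight contact structure $\xi=\ker(dz-y\,dx)$. For $c\in\R$ let
$\Lambda_c$ be the Legendrian circle $\{y=0,\ z=c\}$, oriented by~$x$.
All links are ordered and oriented. The classical invariants $\tb$ and
$\rot$ of the components do not suffice to classify Legendrian links in
$J^1(S^1)$, as the following example from~\cite{tray97} shows.

\begin{thm}[Traynor]
\label{thm:Traynor}
There is a smooth isotopy from $\Lambda_0\sqcup\Lambda_1$ to
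$\Lambda_1\sqcup\Lambda_0$, but no Legendrian one.
\end{thm}

The theorem of Ding and Geiges, stated as Theorem~\ref{thm:cable} below,
says that up to orientations this is the only such example among the links
that consist of a knot isotopic to $\Lambda_0$ and one of its cables.
Their proof has five cases. It transfers the link to $S^3$ and draws on
the classification in~\cite{dige07}, parts of whose proof have to be
repeated in the complement of a third knot. It also uses the
classification of torus knots in $J^1(S^1)$, the bounds on $\tb$ for torus
knots from~\cite{etho01}, and an isotopy due to Mishachev~\cite{mish03}.

None of these results is needed here. We rely on basic convex surface
theory, the Bennequin inequality, and the classification of tight contact
structures on the ball and the thickened torus, all of which enter the
earlier proof as well. Theorem~\ref{thm:Traynor} serves only to show that
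the exception is genuine. The savings come from three observations.
\begin{itemize}
\item All the bounds on $\tb$ follow from the Bennequin inequality for
annuli in a cyclic cover (Proposition~\ref{prop:bound}).
\item The case of helix links with $\tb=0$ disposes of tori with more than
two dividing curves, for all slopes at once (Lemma~\ref{lem:divide}).
\item Where a cable has several realisations with maximal $\tb$, each of
them lies in a basic slice. One formula there (Lemma~\ref{lem:formula})
gives both their classification and the relations between their
stabilisations.
\end{itemize}

The general plan is that of Etnyre and Honda~\cite{etho01}: destabilise,
classify the maximal knots, and compare their stabilisations. The
homomorphism $f_T$ and the use of tori of integral slope come from their
treatment of negative torus knots. Proposition~\ref{prop:helix} is the
first step in~\cite{dige10}, where it is deduced from~\cite{etho01a}; we
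include a direct proof. The reduction to a helix link appears, for
integral slopes, in~\cite[Section~4]{dige10}. Passing to covers in order
to bound twisting numbers is familiar from the $3$--torus,
cf.~\cite{kand97}. The role of pre-Lagrangian tori in permuting Legendrian
curves is studied in~\cite{det24}.

\section{Legendrian knots in $J^1(S^1)$}
Put $M_R=\{y^2+z^2\leq R^2\}$. On $\partial M_R$, let $\mu$ be the class
of the meridian $\{x=0\}$, oriented anticlockwise in the $yz$--plane, and
$\lambda$ the class of~$\Lambda_R$. We normalise the intersection form by
$\mu\bullet\lambda=1$. The {\bf slope} of $p\mu+q\lambda$ is $p/q$; this
is the reciprocal of the convention in~\cite{dige10}.

For a Legendrian knot $K$, the invariant $\tb(K)$ is the writhe of its
front minus half the number of cusps, and $\rot(K)$ is the winding number
of its tangent vector in $\xi$ relative to~$\partial_y$. The
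stabilisations $S_\pm$ lower $\tb$ by $1$ and change $\rot$ by~$\pm1$.
They are well defined on each component of a link, and they commute. If
$K$ lies on a surface $\Sigma$, we write $t_\Sigma(K)$ for the twisting of
$\xi$ along $K$ relative to~$\Sigma$.

We use the following standard facts. For the first three, and for edge
rounding and Legendrian realisation, see \cite[Section~3]{etho01}
or~\cite[Section~3]{hond00}.
\begin{itemize}
\item[(C1)] (Kanda~\cite{kand98}) If $t_\Sigma(K)\leq 0$ for a Legendrian
knot $K$ on a closed surface $\Sigma$, or for every component $K$ of a
Legendrian boundary $\partial\Sigma$, then $\Sigma$ can be made convex by
a small isotopy fixing these knots. On a convex surface with dividing set
$\Gamma$ one has $t_\Sigma(K)=-\frac12\#(K\cap\Gamma)$.
\item[(C2)] (Giroux~\cite{giro91}) Any singular foliation divided by
$\Gamma$ becomes the characteristic foliation after an isotopy of $\Sigma$
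in a given neighbourhood. In a tight manifold no closed component of
$\Gamma$ bounds a disc, unless $\Sigma$ is a sphere.
\item[(C3)] (Honda~\cite{hond00}) Suppose a convex annulus with Legendrian
boundary has a dividing arc with both ends on the boundary component~$L$.
After a small isotopy of the annulus rel boundary, $L$ is a stabilisation,
along a bypass in the annulus, of a Legendrian knot on the annulus parallel
to~$L$.
\item[(C4)] (Eliashberg~\cite{elia92}) A tight contact structure on a ball
is determined, up to isotopy rel boundary, by the characteristic foliation
of the boundary. In a tight manifold, a Legendrian link with Seifert
surface $\Sigma$ satisfies $\tb+|\rot|\leq-\chi(\Sigma)$.
\end{itemize}
For an annulus $A$ between Legendrian knots $K$ and $L$, oriented in
parallel, the inequality in (C4) reads
\begin{equation}
\label{eq:annulus}
t_A(K)+t_A(L)+|\rot(K)-\rot(L)|\leq 0.
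\end{equation}

The slope of a convex torus is the slope of its dividing curves. The torus
is in {\bf standard form} if its characteristic foliation consists of
circles of singular points parallel to the dividing curves, the
{\bf divides}, and a linear family of closed {\bf ruling curves} that cross
them. By (C2), every convex torus can be put in standard form. The ruling
can be given any slope other than that of the torus by a $C^0$--small
isotopy, which moves the divides through Legendrian knots. For example,
$\partial M_R$ is in standard form with the two divides~$\Lambda_{\pm R}$.
A {\bf standard neighbourhood} of $K$ is the image of $M_1$ under a
coorientation-preserving contact embedding that sends $\Lambda_0$ to~$K$.

The first lemma, a variant of the Alexander trick, allows us to construct
contactomorphisms instead of isotopies.

\begin{lem}
\label{lem:slide}
If $\phi$ is a compactly supported contactomorphism of $J^1(S^1)$, then
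every Legendrian link $L$ is Legendrian isotopic to~$\phi(L)$.
\end{lem}

\begin{proof}
Let $\tau_c$ be the translation by $c$ in the $z$--direction. The links
$\tau_c\phi\tau_{-c}(L)$, $c\geq0$, form a Legendrian isotopy starting
at~$\phi(L)$. For large $c$ the support of $\tau_c\phi\tau_{-c}$
misses~$L$.
\end{proof}

The second lemma records the usual imbalance argument.

\begin{lem}
\label{lem:annulus}
Let $A$ be an annulus between Legendrian knots $K$ and $L$, oriented in
parallel, with $t_A(L)\leq t_A(K)\leq 0$. Inside any neighbourhood $O$ of
$A$, the knot $L$ is obtained from a Legendrian knot $L'$ by
$t_A(K)-t_A(L)$ stabilisations, where $L'$ has the following properties.

(a) If $t_A(K)=0$, then $\rot(L')=\rot(K)$.

(b) If $t_A(K)<0$ and $K$ does not destabilise in $O$, then $L'$ is
Legendrian isotopic to $K$ in~$O$.
\end{lem}

\begin{proof}
Make $A$ convex. As long as $t_A(L)<t_A(K)$, there are more endpoints of
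dividing arcs on $L$ than on $K$, so (C3) destabilises~$L$. We arrive at
an annulus between $K$ and a knot $L'$ with the same twisting as~$K$.
Statement (a) follows from~\eqref{eq:annulus}. In the situation of (b), no
dividing arc has both ends on $K$, so the dividing set consists of parallel
arcs from $K$ to~$L'$. By (C2) the annulus can then be foliated by
Legendrian circles.
\end{proof}

\section{Legendrian helix links}
A {\bf core} is a Legendrian knot smoothly isotopic to $\Lambda_0$, and a
{\bf helix link} is a link smoothly isotopic to $\Lambda_0\sqcup\Lambda_1$.
Let $N_j^*=\{y^2+(z-j)^2\leq 1/9\}$, a standard neighbourhood
of~$\Lambda_j$.

\begin{prop}
\label{prop:helix}
Let $k\in\{1,2\}$ and $R\geq2$. Suppose that the Legendrian link
$\bigsqcup_{i=0}^{k-1}L_i$ is smoothly isotopic in $\Int(M_R)$ to
$\bigsqcup_{i=0}^{k-1}\Lambda_i$, and that $\tb(L_i)=0$ for all~$i$. Let
$N_i\subset\Int(M_R)$ be disjoint standard neighbourhoods of the~$L_i$.
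Then there are a permutation $\sigma$ and a contactomorphism supported in
$M_R$ that sends each $(N_i,L_i)$ to
$(N^*_{\sigma(i)},\Lambda_{\sigma(i)})$.
\end{prop}

\begin{proof}
Identify the $N_i$ and $N_j^*$ with $M_1$ by their defining embeddings.
Since $\tb(L_i)=0$, these identifications respect $\mu$ and~$\lambda$.
Enlarge these solid tori slightly, all in the same way, and shrink $M_R$
slightly, so that all the boundaries are ruled by meridians. Write
$W=M_R\setminus\bigcup\Int(N_i)$ as $\Sigma\times S^1$, where $\Sigma$ is
a disc with $k$ holes, the dividing curves of $\partial W$ are fibres, and
$\Sigma=\Sigma\times\{0\}$ is bounded by ruling curves. Make $\Sigma$
convex, with dividing set~$\Gamma$.

Fill each hole with a convex meridional disc of $N_i$, whose dividing set
is one arc. The result is a convex meridional disc of~$M_R$. Its dividing
set has two endpoints and no closed components, so it is a single arc
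that passes once through each hole. Thus $\Gamma$ consists of $k+1$ arcs
that cut $\Sigma$ into two discs. Oriented as the boundary of the positive
region, the single arc puts the holes in an order.

Construct $\Sigma^*$ and $\Gamma^*$ in the same way from the $N_j^*$,
using the same product structures on the boundary tori, and let $\sigma$
match the two orders. The identity of $\partial M_R$ and the
identifications $\partial N_i\to\partial N^*_{\sigma(i)}$ then extend to a
product diffeomorphism $\Sigma\times S^1\to\Sigma^*\times S^1$ that sends
$\Gamma$ to $\Gamma^*$ and respects the signs of the regions. It remains
to see that $\Gamma$ determines the tight contact structure on $W$ up to
isotopy rel boundary.

Choose disjoint arcs $c_1,\dots,c_k$ in $\Sigma\setminus\Gamma$ parallel
to the first $k$ arcs of~$\Gamma$. They cut $\Sigma$ into a disc. Cut $W$
along $\Sigma$ and round the edges. This gives a handlebody
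$\Sigma\times[0,1]$, which the discs $c_i\times[0,1]$ cut into a ball. By
edge rounding, each dividing arc on $\partial\Sigma\times[0,1]$ runs from
an endpoint of $\Gamma$ at the bottom to the next endpoint at the top. So
the boundary of $c_i\times[0,1]$ meets the dividing set exactly twice, once
on each vertical side. After we make this boundary Legendrian and the disc
convex, its dividing set can only be a single arc. Now (C2) determines the
contact structure near $\Sigma$ and the discs, and (C4) determines it on
the remaining ball.
\end{proof}

\begin{cor}
\label{cor:core}
(a) Every core is Legendrian isotopic to $S_+^uS_-^v(\Lambda_0)$ for some
$u,v\geq0$. In particular, cores have $\tb\leq0$ and are classified by
$\tb$ and~$\rot$.

(b) A Legendrian helix link with $\tb=0$ on both components is Legendrian
isotopic to $\Lambda_0\sqcup\Lambda_1$ or to $\Lambda_1\sqcup\Lambda_0$.
\end{cor}

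\begin{proof}
For large $R$, a core $L$ and $\Lambda_R$ cobound an annulus $A$ with
$t_A(L)=\tb(L)$ and $t_A(\Lambda_R)=0$. So $\tb(L)\leq0$
by~\eqref{eq:annulus}, and $L$ destabilises to a core with $\tb=0$ by
Lemma~\ref{lem:annulus}. Both statements now follow from
Proposition~\ref{prop:helix} and Lemma~\ref{lem:slide}.
\end{proof}

\section{Convex tori around a core}
\label{section:tori}
Fix a core $L_0$ with $\tb(L_0)=-m$. A {\bf level torus} is the boundary
of a tubular neighbourhood of~$L_0$. Its first homology is identified with
$H_1(J^1(S^1)\setminus L_0)=\Z\mu\oplus\Z\lambda$. The thickened torus
between two disjoint level tori is called a {\bf layer}. No convex level
torus has slope $\infty$, for in standard form its divides would bound
overtwisted discs.

Call a level torus {\bf good} if it is in standard form with exactly two
divides. Examples are $\partial M_R$ for large $R$, of slope $0$, and the
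boundary of a standard neighbourhood $N_0$ of $L_0$, of slope~$-m$. Every
compact set disjoint from $L_0$ lies between two such tori.

For a good torus $T$, let $\gamma_T$ be the class of a divide, oriented to
have positive $\lambda$--coefficient. Following~\cite{etho01}, let
$f_T\co H_1(T)\to\Z$ be the homomorphism given by the winding in $\xi$,
relative to $\partial_y$, of a vector field tangent to the ruling. It does
not depend on the slope of the ruling, and $f_T([K])=\rot(K)$ for every
ruling curve or divide~$K$. If $T$ has integral slope, then $f_T(\mu)=0$
by (C4), since a meridional ruling curve is an unknot with $\tb=-1$.

Here is what we need from the classification of tight contact structures
on the thickened torus~\cite{giro00,hond00}. The model in (d) is the
quotient $Q$ of $J^1(S^1)$ by $z\mapsto z+2\pi$.

\begin{thm}[Giroux, Honda]
\label{thm:GH}
Let $Y$ be a layer with convex inner boundary $T$ of slope $s$ and convex
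outer boundary $T'$ of slope~$s'$.

(a) Every rational slope on the closed arc of $\R\cup\{\infty\}$ that runs
upwards from $s$ to $s'$ (a point if $s=s'$) is the slope of a convex
level torus in $\Int(Y)$. If $T$ or $T'$ is good, this torus can be chosen
good.

\noindent Now let $T$ and $T'$ be good, and let $Y$ be minimally twisting,
i.e.\ no other slopes occur.

(b) The relative Euler class of $Y$ is $f_{T'}-f_T$; it vanishes if
$s=s'$. Among minimally twisting tight contact structures with the given
characteristic foliation on $\partial Y$, this class determines $\xi|_Y$
up to a diffeomorphism fixing the boundary.

(c) If $Y$ is universally tight, then
$f_{T'}-f_T=\pm(\gamma_{T'}-\gamma_T)\bullet(\,\cdot\,)$.

(d) If $s$ and $s'$ are consecutive integers, $Y$ is a basic slice: up to
coorientation and the choice of rulings, it is contactomorphic to the
region in $Q$ between small perturbations of $\{y=0\}$ and $\{y=1\}$ into
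standard form with two divides. In particular, $Y$ is universally tight.
\end{thm}

In \cite{hond00}, part (a) is Proposition~4.16 together with the existence
statement in Theorem~2.2(1), which is not affected by the erratum. Part (b)
is Propositions 4.9 and~4.22, part (c) is Proposition~5.1, and part (d) is
Proposition~4.7 with its proof.

Since the slope $\infty$ does not occur, (a) shows that the slopes of
nested convex level tori increase weakly as we move outwards. Hence they
lie in $[-m,0]$, and every layer with convex boundary is minimally
twisting.

\begin{lem}
\label{lem:tori}
Let $T$ and $T^*$ be good tori with the same slope, the same ruling slope,
and $f_T=f_{T^*}$. Then some compactly supported contactomorphism fixes
$L_0$ and sends $T^*$ to~$T$.
\end{lem}

\begin{proof}
Take a layer with good boundary that contains both tori in its interior.
Choose a diffeomorphism of it, isotopic to the identity rel boundary, that
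sends $T^*$ to $T$ and matches their oriented characteristic foliations.
By Theorem~\ref{thm:GH}(b) it can be corrected to a contactomorphism on
either side of~$T^*$. Extend it by the identity.
\end{proof}

\begin{lem}
\label{lem:divide}
If a Legendrian knot $K$ is an essential curve on a level torus $T$ and
$t_T(K)=0$, then $K$ is a divide of some good torus.
\end{lem}

\begin{proof}
Make $T$ convex. By (C1), its slope is that of~$K$. By
Theorem~\ref{thm:GH}(a) there are good tori of this slope on both sides
of~$T$. After adjusting their rulings, we can use Theorem~\ref{thm:GH}(b)
to identify the layer between them with $M_3\setminus\Int(M_{1/3})$ in
such a way that $[K]=\lambda$. Then $\Lambda_0\sqcup K$ is a helix link
with $\tb=0$ on both components. Proposition~\ref{prop:helix} gives a
contactomorphism of $M_3$ that sends $M_{1/3}$ to $N_j^*$ and $K$ to
$\Lambda_{1-j}$, for $j=0$ or~$1$. The knot $\Lambda_{1-j}$ is a divide of
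$\{y^2+(z-j)^2=1\}$, and the preimage of this torus is the required one.
\end{proof}

For the rest of this section fix an integer $n$ with $1\leq n\leq m$. By a
{\bf slice} we mean a layer between a good outer torus $U$ of slope $1-n$
and a good inner torus $U'$ of slope~$-n$. Put $\rho=f_U(\lambda)$ and
$\rho'=f_{U'}(\lambda)$, and call $\min\{\rho,\rho'\}$ the {\bf type} of
the slice.

\begin{lem}
\label{lem:types}
In every slice, $|\rho-\rho'|=1$ and $\rho\equiv n-1 \pmod 2$, so the type
determines $(\rho,\rho')$. The types that occur form a set of consecutive
integers.
\end{lem}

\begin{proof}
Extend $U,U'$ to a nested sequence of good tori of slopes
$0,-1,\dots,-m$. By Theorem~\ref{thm:GH}(b), the values $f(\lambda)$ on
the first and last of them are those on $\partial M_R$ and $\partial N_0$,
namely $0$ and $\rot(L_0)$. By (c) and (d), consecutive values differ
by~$\pm1$. So $(\rho,\rho')$ is the $n$th step of a walk from $0$ to
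$\rot(L_0)$ in $m$ steps~$\pm1$. This proves the first statement.

Conversely, given such a walk, stabilise $\Lambda_0$ successively with the
signs of its steps, each time inside a standard neighbourhood of the
preceding knot. By Corollary~\ref{cor:core}(a), a contact isotopy takes
the last knot to~$L_0$. The boundaries of the nested neighbourhoods then
realise the walk.

Thus a pair as in the first statement occurs if and only if
$|\rho|\leq n-1$ and $|\rot(L_0)-\rho'|\leq m-n$. Both $\rho$ and $\rho'$
are non-decreasing functions of the type, so these conditions define an
interval of types.
\end{proof}

\begin{lem}
\label{lem:formula}
Let $\gamma=p\mu+q\lambda$ be primitive, with $q\geq1$ and
$-n\leq p/q\leq 1-n$. Put $a=q(1-n)-p$ and $b=p+qn$, so that $a,b\geq0$
and $a+b=q$.

(a) If $T$ is a good torus of slope $p/q$ in a slice, then $f_T$ depends
only on the type of the slice, and $f_T(\gamma)=b\rho+a\rho'$.

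(b) After adjusting the rulings on its boundary, every slice contains a
good torus of slope $p/q$ whose two divides are Legendrian isotopic within
the slice. This torus is a boundary component if $q=1$, and lies in the
interior otherwise.
\end{lem}

\begin{proof}
(a) Put $w=\gamma_U-\gamma$ and $w'=\gamma-\gamma_{U'}$, so that
$w+w'=\mu$. The slice is universally tight, and hence so are the two parts
into which $T$ cuts it. By Theorem~\ref{thm:GH}(c) there are signs
$\varepsilon,\varepsilon'$ with
\[ f_U-f_T=\varepsilon w\bullet(\,\cdot\,),\qquad
f_T-f_{U'}=\varepsilon' w'\bullet(\,\cdot\,). \]
The sum of these is $f_U-f_{U'}=(\rho-\rho')\,\mu\bullet(\,\cdot\,)$, so
$\varepsilon w+\varepsilon'w'=(\rho-\rho')(w+w')$. Since $w+w'\neq0$, this
forces $\varepsilon w=(\rho-\rho')w$. Therefore
\[ f_T=f_U+(\rho'-\rho)\,w\bullet(\,\cdot\,). \]
Finally, $f_U(\mu)=0$, $f_U(\lambda)=\rho$ and $w\bullet\gamma=a$.

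(b) We work in the model~$Q$. The torus $\{y=c\}$ is foliated by Legendrian
lines with $dz/dx=c$. For small $\delta>0$, perturb $\{y=0\}$ to
\[ \Theta_0=\{(x,\ \delta\sin\theta,\ \theta-\sin\theta\cos\theta)\co
x,\theta\in\R/2\pi\Z\}. \]
The contact form restricts to $-\sin\theta\;d(2\cos\theta+\delta x)$, so
$\Theta_0$ is in standard form with the two divides $\theta=0,\pi$. These
cut $\{y=0\}$ into two annuli, one on each side of $\Theta_0$, and each
annulus is a Legendrian isotopy between the divides.

Regard $Q$ as the space of non-vertical line elements of the $xz$--torus.
The action of $\mathrm{SL}(2,\Z)$ carries this picture to a perturbation
$\Theta_c$ of $\{y=c\}$ for every rational~$c$. The slice is the region
between $\Theta_0$ and~$\Theta_1$. For given $c\in[0,1]$ and small
$\delta$, it contains $\Theta_c$ and at least one of its two annuli.
\end{proof}

\section{Cable links in $J^1(S^1)$}
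Let $p,q$ be coprime. A {\bf $(p,q)$--cable link} is a link smoothly
isotopic to the union of $\Lambda_0$ and a curve of class
$\gamma=p\mu+q\lambda$ on~$\partial M_1$. We can now prove
\cite[Theorems 2 and~4]{dige10}.

\begin{thm}[Ding--Geiges]
\label{thm:cable}
Let $L_0\sqcup L_1$ and $L_0^*\sqcup L_1^*$ be Legendrian $(p,q)$--cable
links, and exclude the case where $p=0$ and $\tb(L_0)=\tb(L_1)=0$. Then
the two links are Legendrian isotopic if and only if
$\tb(L_i)=\tb(L_i^*)$ and $\rot(L_i)=\rot(L_i^*)$ for $i=0,1$.
\end{thm}

In the excluded case there are exactly two Legendrian isotopy classes, by
Corollary~\ref{cor:core}(b) and Theorem~\ref{thm:Traynor}.

Only the `if' part needs proof. Reversing $L_1$ and $L_1^*$ if necessary,
we assume $q\geq1$ or $(p,q)=(1,0)$. Put $m=-\tb(L_0)$. The knot $L_1$ lies
on a level torus $T$ for $L_0$, and we write
\[ t(L_1)=t_T(L_1)=\tb(L_1)-pq. \]

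\begin{prop}
\label{prop:bound}
We have $t(L_1)\leq -p$ and $t(L_1)\leq p+qm$. If $q\geq2$, then also
$t(L_1)\leq0$.
\end{prop}

\begin{proof}
Write $t=t(L_1)$. For $q=0$ the knot $L_1$ bounds a disc, so $t\leq-1$
by~(C4). For $q\geq1$, pull everything back by the contact covering
\[ J^1(S^1)\longrightarrow J^1(S^1),\qquad (x,y,z)\longmapsto(qx,y/q,z). \]
The preimage of $L_0$ is a core $\widetilde L_0$ with $\tb=-qm$. The
preimage of $L_1$ consists of $q$ parallel curves of class $p\mu+\lambda$
on a level torus for $\widetilde L_0$, each with twisting~$t$. Let $K$ be
one of them.

First, $K$ is a core, so $p+t=\tb(K)\leq0$. Secondly, $K$ and
$\widetilde L_0$ cobound an annulus along which they have twisting $t$ and
$-qm-p$, so $t\leq p+qm$ by~\eqref{eq:annulus}. Thirdly, if $q\geq2$, then
$K$ and a neighbouring lift cobound an annulus in the torus, so $2t\leq0$
by~\eqref{eq:annulus}.
\end{proof}

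For $q=1$ the link type is symmetric in its two components, and the second
inequality says $\tb(L_0)+\tb(L_1)\leq2p$. As in \cite{dige07}, we then
number the components, in both links alike, so that $\tb(L_1)\leq p$. For
$p=0$ either numbering will do, and we choose one with $\tb(L_0)<0$. Thus
we may always assume
\[ t(L_1)\leq0,\qquad\text{and}\qquad m\geq1\ \text{ if }p=0. \]

By Corollary~\ref{cor:core}(a) and isotopy extension we may also assume
$L_0^*=L_0$. From now on a {\bf cable} is a Legendrian knot $K$ of class
$\gamma$ on a level torus for~$L_0$. We write $K\sim K'$ if the links
$L_0\sqcup K$ and $L_0\sqcup K'$ are Legendrian isotopic, and our task is
to show $L_1\sim L_1^*$. Note that cables on disjoint level tori cobound
an annulus in the layer between them, which induces the same framings as
the tori.

\vspace{2mm}

{\bf Case 1: \boldmath{$p>0$} or \boldmath{$p+qm<0$}.}
Choose $M_R$ so large and $N_0$ so small that level tori through $L_1$ and
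$L_1^*$ lie between $\partial N_0$ and~$\partial M_R$. Let $C$ be a ruling
curve of class $\gamma$, on $\partial M_R$ if $p>0$, and on $\partial N_0$
if $p+qm<0$. By (C1) we have $t(C)=-p$ or $t(C)=p+qm$, respectively. This
number is negative, and it is maximal by Proposition~\ref{prop:bound}. By
Lemma~\ref{lem:annulus}(b), both $L_1$ and $L_1^*$ are stabilisations of
$C$ in the complement of~$L_0$. Their classical invariants determine the
number of stabilisations of either sign, so $L_1\sim L_1^*$.

\vspace{2mm}

{\bf Case 2: \boldmath{$-qm\leq p\leq0$}.}
Here $q\geq1$ and $m\geq1$. Choose an integer $n\in[1,m]$ with
$-n\leq p/q\leq1-n$, and let $a,b$ be as in Lemma~\ref{lem:formula}. Call a
cable with $t=0$ a {\bf peak}. For each type $j$ that occurs, fix a slice
$B_j$ of this type, a torus $T_j\subset B_j$ as in
Lemma~\ref{lem:formula}(b), and a divide $P_j$ of $T_j$ of class~$\gamma$.
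This is a peak with rotation number $r_j=b\rho+a\rho'$, where
$\{\rho,\rho'\}=\{j,j+1\}$.

\vspace{1mm}

{\em (i) The knots $L_1$ and $L_1^*$ are stabilisations of peaks.}

Since $t(L_1)\leq0$, there is a convex level torus $T$ through~$L_1$. Its
slope and $p/q$ both lie in $[-m,0]$. By Theorem~\ref{thm:GH}(a), there is
a good torus of slope $p/q$ on one side of~$T$. Apply
Lemma~\ref{lem:annulus} to an annulus between $L_1$ and one of its
divides. The same argument applies to~$L_1^*$.

\vspace{1mm}

{\em (ii) Every peak $P$ satisfies $P\sim P_j$ for some~$j$. Peaks with
the same rotation number are equivalent.}

By Lemma~\ref{lem:divide}, $P$ is a divide of a good torus~$T$. By
Theorem~\ref{thm:GH}(a), $T$ lies in a slice, of type $j$, say. Then
$f_T=f_{T_j}$ by Lemma~\ref{lem:formula}(a). By Lemmas \ref{lem:tori}
and~\ref{lem:slide}, $P$ is equivalent to one of the two divides of $T_j$,
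and hence to~$P_j$.

Now suppose $r_i=r_j$. If $q\geq2$, then $a,b>0$, so $j<r_j/q<j+1$, and
therefore $i=j$. If $q=1$, then $f_{T_i}$ and $f_{T_j}$ vanish on $\mu$
and agree on~$\gamma$. So they are equal, and $P_i\sim P_j$ as before.

\vspace{1mm}

{\em (iii) If the types $j$ and $j+1$ occur, then $r_{j+1}-r_j=2d$ for an
integer $d\geq0$, and $S_+^d(P_j)\sim S_-^d(P_{j+1})$.}

The slices $B_j$ and $B_{j+1}$ have boundary tori $V$ and $V^*$,
respectively, on which $f(\lambda)=j+1$. By the parity statement in
Lemma~\ref{lem:types}, these tori are both outer or both inner. Put $d=a$
in the first case and $d=b$ in the second. Then
\[ d=|\gamma_V\bullet\gamma|,\qquad r_j=q(j+1)-d,\qquad
r_{j+1}=q(j+1)+d. \]
If $d=0$, the claim follows from~(ii). Otherwise, give $V$ and $V^*$
rulings of class $\gamma$, and take ruling curves $C\subset V$ and
$C^*\subset V^*$. They have $t=-d$ and $\rot=q(j+1)$. The ruling curves of
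one torus are Legendrian isotopic to each other, so $C\sim C^*$ by Lemmas
\ref{lem:tori} and~\ref{lem:slide}.

Apply Lemma~\ref{lem:annulus}(a) to an annulus between $C$ and~$P_j$. It
shows that $C$ is a $d$--fold stabilisation of a peak with rotation number
$r_j$, and this peak is equivalent to $P_j$ by~(ii). Since
$\rot(C)=r_j+d$, all the stabilisations are positive, so
$C\sim S_+^d(P_j)$. In the same way $C^*\sim S_-^d(P_{j+1})$, which
proves~(iii).

\vspace{1mm}

By (i) and (ii) we can write
\[ L_1\sim S_+^{u}S_-^{v}(P_i),\qquad
L_1^*\sim S_+^{u^*}S_-^{v^*}(P_j), \]
with $i\leq j$, say. Equality of the classical invariants gives
$u+v=u^*+v^*$ and $2(u-u^*)=r_j-r_i$. If $i<j$, then all the types between
$i$ and $j$ occur by Lemma~\ref{lem:types}. The rotation numbers increase
weakly with the type, so $u\geq d:=(r_{i+1}-r_i)/2$. Now (iii) yields
\[ L_1\sim S_+^{u-d}S_-^{v+d}(P_{i+1}). \]
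Repeating this step, we reach $i=j$. Then $(u,v)=(u^*,v^*)$, so
$L_1\sim L_1^*$. This proves Theorem~\ref{thm:cable}.\qed

\begin{rem}
With the components numbered as above, the proof shows that the largest
value of $\tb(L_1)$ for given $L_0$ is
\[ pq+\min\{0,\,-p,\,p+qm\}, \]
in agreement with~\cite{dige10}. For $q=1$ the numbering matters. If
$L_1=\Lambda_0$ and $L_0$ is a ruling curve of class $-\mu+\lambda$ on a
perturbation of $\partial M_1$, then $(p,q)=(-1,1)$ and $t(L_1)=1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{det24}
{\sc J. Dalton, J. B. Etnyre and L. Traynor},
Legendrian torus and cable links,
{\it J. Symplectic Geom.} {\bf 22} (2024); arXiv:2107.12323.

\bibitem{dige07}
{\sc F. Ding and H. Geiges},
Legendrian knots and links classified by classical invariants,
{\it Commun. Contemp. Math.} {\bf 9} (2007), 135--162.

\bibitem{dige10}
{\sc F. Ding and H. Geiges},
Legendrian helix and cable links,
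{\it Commun. Contemp. Math.} {\bf 12} (2010), 487--500;
arXiv:math/0611080.

\bibitem{elia92}
{\sc Ya. Eliashberg},
Contact $3$--manifolds twenty years since J.~Martinet's work,
{\it Ann. Inst. Fourier (Grenoble)} {\bf 42} (1992), 165--192.

\bibitem{etho01}
{\sc J. B. Etnyre and K. Honda},
Knots and contact geometry I: Torus knots and the figure eight knot,
{\it J. Symplectic Geom.} {\bf 1} (2001), 63--120.

\bibitem{etho01a}
{\sc J. B. Etnyre and K. Honda},
On the nonexistence of tight contact structures,
{\it Ann. of Math. (2)} {\bf 153} (2001), 749--766.

\bibitem{giro91}
{\sc E. Giroux},
Convexit\'e en topologie de contact,
{\it Comment. Math. Helv.} {\bf 66} (1991), 637--677.

\bibitem{giro00}
{\sc E. Giroux},
Structures de contact en dimension trois et bifurcations des feuilletages
de surfaces,
{\it Invent. Math.} {\bf 141} (2000), 615--689.

\bibitem{hond00}
{\sc K. Honda},
On the classification of tight contact structures I,
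{\it Geom. Topol.} {\bf 4} (2000), 309--368;
erratum: Factoring nonrotative $T^2\times I$ layers,
{\it Geom. Topol.} {\bf 5} (2001), 925--938.

\bibitem{kand97}
{\sc Y. Kanda},
The classification of tight contact structures on the $3$--torus,
{\it Comm. Anal. Geom.} {\bf 5} (1997), 413--438.

\bibitem{kand98}
{\sc Y. Kanda},
On the Thurston--Bennequin invariant of Legendrian knots and non exactness
of Bennequin's inequality,
{\it Invent. Math.} {\bf 133} (1998), 227--242.

\bibitem{mish03}
{\sc K. Mishachev},
The $N$--copy of a topologically trivial Legendrian knot,
{\it J. Symplectic Geom.} {\bf 1} (2003), 659--682.

\bibitem{tray97}
{\sc L. Traynor},
Legendrian circular helix links,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 122} (1997), 301--314.

\end{thebibliography}

\end{document}
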